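\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\UH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\Julia}{\mathcal J}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp quasiconstants for Eremenko-Lyubich models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that, after a quasiconformal change of variable, any model $(\Omega,F)$ agrees on $\{|F|>e^\rho\}$ with an Eremenko-Lyubich function that is bounded by $e^\rho$ elsewhere. We show that the best quasiconstant valid for all models satisfies $K(\rho)-1\simeq(\rho+1/\rho)e^{-\rho}$ for every $\rho>0$, and that $K(\rho)=1+(2e+o(1))\rho e^{-\rho}$ as $\rho\to\infty$. In particular, every model can be realized with quasiconstant as close to $1$ as we please.
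\end{abstract}

\maketitle

\section{Introduction}

For an entire function $f$, let $S(f)$ be the smallest closed set containing the critical values and finite asymptotic values. The Eremenko-Lyubich class $\B$ is formed by the transcendental $f$ for which $S(f)$ is bounded. The set where such a function is large splits into simply connected tracts, on each of which $\log f$ is a conformal map to a half-plane \cite{EL}. Bishop \cite{B1} showed that any configuration of this kind comes from a function in $\B$, up to a quasiconformal map of the plane. Our aim is to find out how far from conformal that map has to be.

We use the terminology of \cite{B1}. Let $\Omega=\bigcup_j\Omega_j$ be a disjoint union of unbounded simply connected domains with connected boundaries (the tracts), only finitely many of which meet any compact set. Let $\tau$ map each tract conformally onto $\UH_r=\{\re\zeta>0\}$, in such a way that $\tau(z_n)\to\infty$ forces $z_n\to\infty$. With $F=e^\tau$, the pair $(\Omega,F)$ is called a model. We write
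$$\Omega(\rho)=\{\re\tau>\rho\},\qquad \Omega(\delta,\rho)=\{\delta<\re\tau<\rho\}.$$
A quasiconformal or quasiregular map has quasiconstant at most $K=(1+\kappa)/(1-\kappa)$ if $|\dbar g|\le\kappa|\partial g|$ almost everywhere. We write $A\simeq B$ when $A/B$ lies between two positive absolute constants.

Theorem 1.1 of \cite{B1} provides, for $0<\rho\le1$, a function $f\in\B$ and a map $\varphi$ with quasiconstant $O(\rho^{-2})$ such that $f\circ\varphi=F$ on $\Omega(2\rho)$ and $|f\circ\varphi|\le e^{2\rho}$ elsewhere. Passing to a higher level costs nothing, so the quasiconstant stays bounded as $\rho\to\infty$. But the folding maps used in the proof have a definite amount of distortion, and they do not bring it close to $1$ (compare the remark following Theorem 1.2 of \cite{B2}). Our main result is the following.

\begin{thm}[Models occur almost conformally]\label{upper}
There is an absolute constant $C$ with the following property. For every model $(\Omega,F)$ and every $\rho>0$ there are $f\in\B$ and a quasiconformal $\varphi:\C\to\C$ such that
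\begin{enumerate}
\item $f\circ\varphi=F$ on $\Omega(\rho)$, and $|f\circ\varphi|\le e^\rho$ off $\Omega(\rho)$;
\item $S(f)\subset D(0,r)$, where $r=\min(e^{\rho/2},C(1+\rho))$;
\item $\varphi$ is conformal off the closure of $\Omega(\rho/2,\rho)$;
\item the quasiconstant of $\varphi$ is at most $C/\rho$ if $\rho\le1$, and at most
$$1+(2e\rho+C\sqrt\rho\,)e^{-\rho}\quad\text{if }\rho\ge1.$$
\end{enumerate}
\end{thm}

Neither bound in (4) can be substantially lowered, even if we give up (2) and (3). Let $K(\rho)$ be the infimum of the numbers $K$ such that every model admits an entire $f$ and a $K$-quasiconformal $\varphi$ satisfying (1).

\begin{thm}[Sharpness]\label{lower}
We have $K(\rho)\ge1/\rho$ for all $\rho>0$, and
$$K(\rho)=1+(2e+o(1))\,\rho e^{-\rho}\quad\text{as }\rho\to\infty.$$
Moreover, $K(\rho)-1\simeq(\rho+1/\rho)e^{-\rho}$ on the whole range $0<\rho<\infty$.
\end{thm}

Quantities that are only quasi-invariant can now be transferred from a model to an entire function with arbitrarily small loss. For example, a $K$-quasiconformal change of variable alters the order of growth by a factor of at most $K$.

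There is also a dynamical version. The Julia set $\Julia(F)$ of a model consists of the points whose $F$-orbits never leave $\Omega$. A model is of disjoint type if $\dist(0,\Omega)>1$. A function $f\in\B$ is of disjoint type if some Jordan domain $D$ contains both $S(f)$ and $f(\overline D)$. The next statement makes Theorem 1.2 of \cite{B1}, which rests on an argument of Rempe \cite{R1}, quantitative.

\begin{thm}\label{dyn}
Let $(\Omega,F)$ be a model with $R=\dist(0,\Omega)>1$, and let $0<\rho<\log R$. There are a disjoint type $f\in\B$ and a quasiconformal $\Phi:\C\to\C$, obeying the bounds in Theorem \ref{upper}(4), such that $\Phi\circ F=f\circ\Phi$ on $\Omega(\rho)\supset\Julia(F)$ and $\Phi(\Julia(F))=\Julia(f)$. In particular, the quasiconstant can be taken to be $1+O(R^{-1}\log R)$ as $R\to\infty$.
\end{thm}

Nearly conformal realizations were previously known under extra hypotheses. Rempe-Gillen \cite{R2} treats a single tract for which $\tau$ extends to a conformal map onto $\{x>-14\log_+|y|\}$. He approximates $F$ uniformly by means of a Cauchy integral, and deduces a quasiconformal equivalence that is asymptotically conformal at infinity. Huang, Wang and Yao \cite{HWY} obtain $\varphi(z)=z+o(|z|)$ from Bishop's construction under a finite logarithmic area condition. See \cite{Rip} for a recent review. The bound $O(1/\rho)$ for small $\rho$ is the easy part of Theorem \ref{upper}: the stretch in Section \ref{reduce} would also derive it from Bishop's theorem at a fixed level. The main new points are the estimate for large $\rho$ and the lower bounds.

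Here is an outline of the proofs. Like Bishop, we work in the simply connected domain $W=\C\setminus\overline{\Omega(\rho)}$, and like Rempe-Gillen, we interpolate between $F$ and a uniform approximant. However, we find the approximant by solving a $\dbar$-problem on $W$ rather than on $\C$, and no folding is needed. The method is that of Wolff's proof of the corona theorem \cite[Chapter VIII]{G}, combined with Uchiyama's lemma. The bounded subharmonic function required by that lemma is $\log^+|F|$ itself. This gives an error of about $2e\rho$ near $\partial W$, where $|F|=e^\rho$, and the ratio of these two numbers is the distortion. For the lower bound we attach tracts to the gaps of a Cantor set, so that the errors from many scales add up. The example is designed to make Uchiyama's lemma nearly an equality; compare \cite{FP} for the constant $e$ in the dyadic form of that lemma.

Two things are left open. The limit of $\rho K(\rho)$ as $\rho\to0$ exists and lies in $[1,\infty)$ (see Section \ref{lowersec}), but we do not determine it. Also, our example for small $\rho$ has one tract, whereas those for large $\rho$ have many.

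\section{Reduction of Theorem \ref{upper} to large $\rho$}\label{reduce}

Suppose the theorem is known for $\rho\ge\rho_1$, where $\rho_1\ge4$ is absolute. Let $f_1,\varphi_1$ be the maps it gives at level $\rho_1$, and let $\rho<\rho_1$. Let $\lambda$ be the homeomorphism of $[0,\infty)$ that is the identity on $[0,\rho/2]$, maps $[\rho/2,\rho]$ linearly onto $[\rho/2,\rho_1]$, and is a translation on $[\rho,\infty)$. Define $\psi$ in each tract by
$$x+iy\mapsto\lambda(x)+iy$$
in the coordinate $\tau=x+iy$, and let $\psi$ be the identity off $\Omega$. Since $\overline{\Omega(\rho/2)}\subset\Omega$, this is a locally biLipschitz homeomorphism of $\C$. Its quasiconstant is at most $2\rho_1/\rho$. It maps $\Omega(\rho)$ conformally onto $\Omega(\rho_1)$, and $F\circ\psi=e^{\rho_1-\rho}F$ there.

Put $f=e^{\rho-\rho_1}f_1$ and $\varphi=\varphi_1\circ\psi$. Then (1) and (3) hold, and $S(f)\subset D(0,e^{\rho-\rho_1/2})\subset D(0,e^{\rho/2})$. The quasiconstant of $\varphi$ is $O(1/\rho)$. Since $\rho<\rho_1$, (2) and (4) follow once $C$ is enlarged.

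\section{The proof of Theorem \ref{upper}}\label{mainproof}

Let $u=\re\tau$ on $\Omega$ and $u=0$ elsewhere. By the definition of a model, for $t>0$ the set $\{u\ge t\}$ is a locally finite union of disjoint closed topological half-planes, each bounded by an analytic curve that tends to infinity in both directions. Hence $u$ is continuous and $W=\{u<\rho\}$ is a simply connected domain. Define
$$V=F-1/\overline F=2\sinh(x)\,e^{iy}\ \text{ on }\Omega,\qquad V=0\ \text{ off }\Omega,$$
where $\tau=x+iy$. The following lemma is proved in Section \ref{dbarsec}.

\begin{lemma}[Approximation on $W$]\label{approx}
There is a holomorphic function $G$ on $W$ such that
$$|G-V|\le2e\rho+5\sqrt\rho+2(\rho-u).$$
\end{lemma}

From now on $\rho$ exceeds a large absolute constant. Put $h=G-F$ on $\Omega(0,\rho)$. Since $|V-F|\le1$ on $\Omega$, the lemma gives
\begin{equation}\label{hbound}
|h|\le8\rho,\qquad |G|\le8\rho\ \text{ off }\Omega,\qquad
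|h|\le2e\rho+8\sqrt\rho\ \text{ if }x\ge\rho-\sqrt\rho.
\end{equation}
Let $B=e^\rho-e^{\rho-\sqrt\rho}\ge e^\rho/2$, and let
$$\chi(x)=\begin{cases}1,&x\le\rho-\sqrt\rho,\\ (e^\rho-e^x)/B,&\rho-\sqrt\rho\le x\le\rho,\\ 0,&x\ge\rho.\end{cases}$$
Define $g=F+\chi(x)h$ on $\Omega$ (with $\chi h=0$ for $x\ge\rho$) and $g=G$ off $\Omega$. Then $g$ is continuous, equals $G$ on $\{u\le\rho-\sqrt\rho\}$, and equals $F$ on $\Omega(\rho)$. Since $8\rho<B$, we have $\chi|h|\le e^\rho-e^x$ on $\Omega(0,\rho)$. Hence $|g|\le e^\rho$ off $\Omega(\rho)$.

We estimate derivatives in the coordinate $\tau$. For $1\le x<\rho$, Cauchy's estimate gives $|h'|\le8\rho/\min(1,\rho-x)$. Also $\chi\le2\min(1,\rho-x)$ and $|\chi'|\le2$. Therefore
\begin{equation}\label{grad}
|\partial(\chi h)|\le24\rho,\qquad|\dbar(\chi h)|\le8\rho\qquad(x\ge1),
\end{equation}
and $g$ is locally Lipschitz on $\C$. For $\rho-\sqrt\rho<x<\rho$ we have
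$$|\dbar g|=\frac{e^x|h|}{2B},\qquad|\partial g|\ge e^x-24\rho\ge e^x(1-24\rho e^{-\rho/2}).$$
By (\ref{hbound}), $|\dbar g|\le(e\rho+5\sqrt\rho\,)e^{-\rho}|\partial g|$ almost everywhere. So $g$ is quasiregular, and the measurable Riemann mapping theorem gives $g=f\circ\varphi$, with $f$ entire and $\varphi$ a quasiconformal map having the dilatation of $g$. This proves (1), (3) and (4).

For (2), let $e^{x_0}=200\rho$ and $P=\{\re\zeta\ge x_0\}$. In any tract, in the coordinate $\zeta=\tau$, we can write
$$g=\exp(\zeta+\epsilon(\zeta)),\qquad\epsilon=\log(1+\chi he^{-\zeta}),\qquad\zeta\in P.$$
By (\ref{hbound}) and (\ref{grad}), both $|\epsilon|$ and the Lipschitz constant of $\epsilon$ are at most $1/2$. Thus $\zeta+\epsilon(\zeta)$ is biLipschitz on $P$. By the contraction principle, its image contains $\{\re\zeta>x_0+1\}$. Outside $\tau^{-1}(P)$ we have $|g|\le208\rho<e^{x_0+1}$. So the preimage of $\{|w|>e^{x_0+1}\}$ under $g$ has one component in each tract, and $g$ is a universal covering on each component. It follows that $f$ is transcendental and $S(f)\subset D(0,600\rho)\subset D(0,e^{\rho/2})$. Only Lemma \ref{approx} remains to be proved.

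\section{A $\dbar$-problem on the disk}\label{dbarsec}

Let $d\sigma$ be normalized length on $\T=\partial\D$, and let $d\Lambda=\frac1{2\pi}\log\frac1{|w|}\,dA$. For $s$ smooth near $\overline\D$, Green's formula reads $\int s\,d\sigma=s(0)+\int\Delta s\,d\Lambda$. The first inequality below is Uchiyama's lemma (see \cite[Lemma 4.1]{Kn}, \cite{PTW}). We recall the proof because the constant matters.

\begin{lemma}\label{uchi}
Let $v$ be smooth and subharmonic near $\overline\D$, with $0\le v\le M$. If $k\not\equiv0$ is a polynomial, then
$$\int|k|\,\Delta v\,d\Lambda\le eM\int|k|\,d\sigma,\qquad\int\frac{|k'|^2}{|k|}\,d\Lambda\le\int|k|\,d\sigma.$$
\end{lemma}

\begin{proof}
Let $k_\epsilon=(|k|^2+\epsilon)^{1/2}$, whose logarithm is subharmonic. The function $s=e^{v/M}k_\epsilon$ satisfies $\Delta s\ge s\,\Delta\log s\ge k_\epsilon\Delta v/M$. Apply Green's formula to $s$ and let $\epsilon\to0$. For the second inequality, apply it to $k_\epsilon$ and use Fatou's lemma, noting that $0\le\Delta k_\epsilon\to|k'|^2/|k|$ off the zeros of $k$.
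\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $\eta$ be a smooth probability density supported in $(\delta/2,\delta)$, and set
\begin{align*}
\alpha(x)&=\int_0^x(x-s)\eta(s)\,ds,&\beta(x)&=2\int_0^x\sinh(x-s)\eta(s)\,ds,\\
\gamma(x)&=\int_0^xe^{s-x}\eta(s)\,ds,&\nu(x)&=\int_0^x(x-s)\gamma(s)^2\,ds.
\end{align*}
Then $\alpha''=\eta$, $\beta''-\beta=2\eta$, $\beta'-\beta=2\gamma$ and $\nu''=\gamma^2$. Minkowski's inequality gives $\int_0^\infty\gamma^2\le1/2$, so $0\le\nu(x)\le x/2$. Also $0\le\alpha(x)\le x$.

On $\Omega$ put $V_\delta=\beta(x)e^{iy}$, $v=\alpha(x)$ and $q=\nu(x)$, and extend all three by zero. They are smooth on $\C$. On $W$ they satisfy
\begin{equation}\label{ident}
|\Delta V_\delta|=2\Delta v,\qquad|\dbar V_\delta|^2=\Delta q,\qquad0\le v\le\rho,\qquad0\le q\le\rho/2.
\end{equation}
These relations are conformally invariant. Let $\Psi:\D\to W$ be conformal and $r<1$. Composing with $w\mapsto\Psi(rw)$, we regard the three functions as defined near $\overline\D$.

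Let $k$ be a polynomial with $k(0)=0$ and $\int|k|\,d\sigma=1$. By Green's formula, the Cauchy-Schwarz inequality, (\ref{ident}) and Lemma \ref{uchi},
\begin{align*}
\Big|\int V_\delta k\,d\sigma\Big|&=\Big|\int(k\,\Delta V_\delta+4k'\,\dbar V_\delta)\,d\Lambda\Big|\\
&\le2\int|k|\Delta v\,d\Lambda+4\Big(\int\frac{|k'|^2}{|k|}\,d\Lambda\Big)^{1/2}\Big(\int|k|\Delta q\,d\Lambda\Big)^{1/2}\\
&\le2e\rho+4\sqrt{e\rho/2}\ \le\ M:=2e\rho+5\sqrt\rho.
\end{align*}
Polynomials vanishing at $0$ are dense in $H^1_0$, and the dual of $H_0^1$ is $L^\infty/H^\infty$ \cite[Chapter IV]{G}. So there is $G_{r,\delta}\in H^\infty$ with $|G_{r,\delta}-V_\delta|\le M$ almost everywhere on $\T$.

For each unimodular constant $c$, the function $\re(c(G_{r,\delta}-V_\delta))+2v$ is subharmonic, by (\ref{ident}). It is the sum of a bounded harmonic function and a function continuous on $\overline\D$. Its boundary values are at most $M+2\rho$ almost everywhere. Hence
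$$|G_{r,\delta}-V_\delta|\le M+2(\rho-v)\quad\text{on }\D.$$
Return to $\Psi(r\D)\subset W$ and let $r\to1$, $\delta\to0$. Then $V_\delta\to V$ and $v\to u$, and Montel's theorem gives the required limit $G$.
\end{proof}

\section{The proof of Theorem \ref{lower}}\label{lowersec}

We first show that $K(\rho)\ge1/\rho$. Take $\Omega=\C\setminus(-\infty,0]$ and $\tau=\sqrt z$. If $f,\varphi$ satisfy (1) with quasiconstant $K$, then $g(z)=e^{-\rho}f(\varphi(z^2))$ is $K$-quasiregular. It is bounded by $1$ in the strip $|x|\le\rho$, and $g(\pm\rho+iy)=e^{\pm iy}$. Let $\eta(y)$ equal $1$ for $|y|\le Y$, vanish for $|y|\ge2Y$, and be linear in between. Put $A=\int\eta^2dy$ and $E=\iint_{|x|<\rho}\eta^2|g_x|^2$. Applying Cauchy-Schwarz on horizontal segments gives
$$E\ge\frac1{2\rho}\int4\sin^2(y)\,\eta^2\,dy=(1+o(1))\frac A\rho\qquad(Y\to\infty).$$
On the other hand $|g_x|^2\le KJ_g$, where $J_g$ is the Jacobian. Stokes' theorem for the form $\frac12\eta^2\im(\bar g\,dg)$ gives
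$$\frac EK\le\iint_{|x|<\rho}\eta^2J_g\le A+\iint_{|x|<\rho}\eta|\eta'||g_x|\le A+\Big(\frac{4\rho E}Y\Big)^{1/2}.$$
Dividing by $E$ and letting $Y\to\infty$, we get $1/K\le\rho$.

For large $\rho$ we prescribe the domain $W$ and build a model around it. Let $\UH$ be the upper half-plane, $Q$ the square $(-1,2)\times(0,3)$, and $\Sigma$ the strip $\{\zeta=x+iy:0<x<\rho\}$. For $0<\theta<\pi$, the function
$$\phi_\theta(\zeta)=i\tan\frac{\theta(\rho-\zeta)}{2\rho}$$
maps $\Sigma$ conformally onto a lens in $\UH$. The lens is bounded by $[-1,1]$, which corresponds to $x=\rho$, and by a circular arc meeting this segment at angle $\theta$.

Choose a finite set $Z\subset\partial Q$ containing the corners, and an angle $\theta_I$ for each component $I$ of $\partial Q\setminus Z$. Let $\phi_I$ be $\phi_{\theta_I}$ followed by the similarity that takes $(-1,1)$ to $I$ and $\UH$ to the side of $I$ containing $Q$. Put $U_I=\phi_I(\Sigma)$. We call these data a \emph{lens system} if the $U_I$ are disjoint and lie in $Q$, together with their open circular arcs. The system is \emph{tame} if, for all $I$,
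$$\rho^{-2}\le\theta_I\le\pi-\rho^{-2},\qquad|I|\ge\exp(-\rho^3).$$

\begin{lemma}[Gluing]\label{glue}
Given a lens system and real numbers $y_I$, there is a model, with one tract for each $I$, for which $W$ is conformally identified with $Q$. Under this identification the tract indexed by $I$ meets $W$ in $U_I$, and $\tau=\phi_I^{-1}+iy_I$ there.
\end{lemma}

A \emph{test function} is a holomorphic $k$ on $\UH$ with $|k|\le\rho$ and
$$L(k):=\int_{\partial Q}|k|\,|dw|\ge1.$$
For such $k$ we set
$$A_I=\int_{-\infty}^\infty e^\zeta\,k(\phi_I(\zeta))\,\phi_I'(\zeta)\,dy,\qquad\zeta=x+iy.$$
Since $\phi_I'$ decays exponentially in $|y|$, Cauchy's theorem shows that this does not depend on $x\in[0,\rho)$.

\begin{lemma}[Testing an extension]\label{test}
Given a tame lens system and a test function, form the model of Lemma \ref{glue} with $y_I$ chosen so that $e^{iy_I}A_I\ge0$. Suppose $g=f\circ\varphi$ satisfies (1) of Theorem \ref{upper}, and $|\dbar g|\le\kappa|\partial g|$ with $\kappa\le\rho^2e^{-\rho}$. Then, for large $\rho$,
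$$\sum_I|A_I|\le(2+o(1))\,\kappa e^\rho L(k),$$
where $o(1)$ depends only on $\rho$ and tends to $0$ as $\rho\to\infty$.
\end{lemma}

\begin{lemma}[Cantor lenses]\label{cantor}
Fix $0<a<1$ and an integer $T\ge1$. For all large $\rho$ there are a tame lens system and a test function with
$$L(k)\le T/e+22,\qquad\sum_I|A_I|\ge(2e^{-a}-o(1))\,T\rho.$$
\end{lemma}

The next three sections prove these lemmas. Together they give models for which every admissible $g$ has either $\kappa>\rho^2e^{-\rho}$ or
$$\kappa\ge\Big(\frac{e^{-a}\,T}{T/e+22}-o(1)\Big)\rho e^{-\rho}.$$
The fraction tends to $e$ as $a\to0$ and $T\to\infty$, and $(1+\kappa)/(1-\kappa)\ge1+2\kappa$. Combined with Theorem \ref{upper}, this proves the asymptotic formula.

If (1) holds at some level, it holds at every higher level, so $K(\rho)$ is non-increasing. Hence $K(\rho)-1$ is bounded away from $0$ on bounded intervals. The two-sided estimate for all $\rho$ now follows from the estimates at the two ends, and Theorem \ref{lower} is proved.

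Finally, run the stretch of Section \ref{reduce} with $\rho/2$ replaced by a small $\delta$. This gives $K(\rho)\le K(\rho')(\rho'-\delta)/(\rho-\delta)$ for $\rho<\rho'$. So $\rho K(\rho)$ is non-decreasing, and has a limit as $\rho\to0$.

\section{Gluing half-planes to a square}

\begin{proof}[Proof of Lemma \ref{glue}]
For each $I$ take a copy $H_I$ of $\UH_r$, and identify $\Sigma\subset H_I$ with $U_I\subset Q$ by $\phi_I$. This gives a Riemann surface $X$. Topologically, $X$ is $\overline Q\setminus Z$ with a closed half-plane $\{x\ge\rho\}$ attached along each $I$. So it is simply connected and not compact.

To see that $X$ is the plane, define $t(w)=\log(10/\dist(w,Z))>1$ on $\overline Q\setminus Z$. On the attached half-planes put
$$t(x+iy)=t(\phi_I(\rho+iy))+x-\rho.$$
Since $\phi_\theta(\rho+iy)=\tanh(\theta y/2\rho)$, the function $t(\phi_I(\rho+iy))$ is Lipschitz in $y$ and grows linearly in $|y|$. Thus the sets $\{t\le s\}$ are compact, and the Dirichlet integral of $t$ over $\{t\le s\}$ is $O(s^2)$ as $s\to\infty$. The functions $(1-\log t/\log s)_+$ therefore have compact support, tend to $1$ locally uniformly, and have Dirichlet integrals $O(1/\log s)$. The Poincar\'e inequality forbids this on $\D$. By uniformization we may take $X=\C$.

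Let the tracts be the $H_I$, with $\tau=\zeta+iy_I$ on $H_I$. They are disjoint, and the boundary of $H_I$ is the open circular arc of $U_I$, which is connected. If $\zeta\to\infty$ in $H_I$, then $t\to\infty$, so the corresponding point tends to infinity in $\C$. Hence this is a model, and $W=Q$.
\end{proof}

\section{Testing a quasiregular extension}

\begin{proof}[Proof of Lemma \ref{test}]
Here $\rho^C$ denotes a power of $\rho$ with an absolute exponent, which may change from line to line. Put $p=1+\rho^{-3}$. The inequality $|\cos(s+it)|\ge\cos s\cosh t$ and tameness give
$$|\phi_I'(x+iy)|\le\rho^C|I|\cosh^{-2}(y/2\rho^3),\qquad|I|^{2-p}\le e|I|.$$
Since $\sum|I|=12$, it follows that
\begin{equation}\label{poly}
\sum_I\int\big(|\phi_I'|+|\phi_I'|^{2-p}\big)(x+iy)\,dy\le\rho^C,\qquad0\le x\le\rho.
\end{equation}

Regard $g$ as a function on $Q$. Let $V=\min(x,1)\,e^{\zeta+iy_I}$ on $U_I$, where $\zeta=\phi_I^{-1}$, and let $V=0$ on the rest of $Q$. In the coordinate $\zeta$,
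\begin{equation}\label{dV}
\dbar V=\tfrac12e^{\zeta+iy_I}\mathbf 1_{x<1},\qquad|\partial V|\le e^x+2\cdot\mathbf 1_{x<1}.
\end{equation}
Let $h=g-V$ on $Q$ and $h=0$ off $Q$. This function is bounded. It lies in $W^{1,2}_{\rm loc}(\C\setminus Z)$, because $\phi_I$ extends conformally across the line $x=\rho$ and $g-F$ vanishes beyond that line. Moreover,
$$|\dbar h|\le\kappa|\partial h|+\Xi,\qquad\Xi=\kappa|\partial V|+|\dbar V|.$$
In the coordinate $\zeta$ we have $\Xi\le\rho^2+4$. So (\ref{poly}) and a change of variables give $\|\Xi\|_{L^p(Q)}\le\rho^C$.

We use the Calder\'on-Zygmund inequality
$$\|\partial\psi\|_p\le C(p-1)^{-1}\|\dbar\psi\|_p,$$
valid for compactly supported $\psi\in W^{1,p}(\C)$ and $1<p\le2$ \cite[Chapter 4]{AIM}. Let $\eta_\delta$ be a standard cutoff that vanishes within distance $\delta$ of $Z$ and equals $1$ beyond distance $2\delta$. Since $p<2$, we have $\|\nabla\eta_\delta\|_p\to0$. Taking $\psi=\eta_\delta h$ gives
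$$\|\eta_\delta\,\partial h\|_p\le C\rho^3\big(\kappa\|\eta_\delta\,\partial h\|_p+\|\Xi\|_p\big)+o(1)\qquad(\delta\to0).$$
For large $\rho$ we have $C\rho^3\kappa\le1/2$, so the first term on the right can be absorbed. Letting $\delta\to0$ shows that $h\in W^{1,p}(\C)$ and $\|\partial h\|_1\le C\|\partial h\|_p\le\rho^C$.

Since $h$ vanishes off $Q$, we have $\int k\,\dbar h\,dA=0$. (Integrate by parts against $k(w+i\delta)$ and let $\delta\to0$.) By (\ref{dV}) and the choice of $y_I$,
$$\int_Qk\,\dbar V\,dA=\sum_I\frac{e^{iy_I}}2\int_0^1\!\!\int_{-\infty}^\infty e^\zeta k(\phi_I)\,\phi_I'\,dy\,dx=\frac12\sum_I|A_I|.$$
Therefore
\begin{equation}\label{pair}
\frac12\sum_I|A_I|=\Big|\int_Qk\,\dbar g\,dA\Big|\le\kappa\int_Q|k||\partial V|\,dA+\kappa\rho^C.
\end{equation}

Let $\ell(x)=\sum_I\int|k(\phi_I)\phi_I'|(x+iy)\,dy$. By (\ref{poly}), $\ell\le\rho^C$. By dominated convergence, $\ell(x)\to L(k)$ as $x\to\rho$. Also $\log\ell$ is convex, as one sees by applying the three lines theorem to
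$$\zeta\mapsto\sum_I\int\big(k(\phi_I)\phi_I'\big)(\zeta+iy)\,c_I(y)\,dy,\qquad|c_I|\le1.$$
Since $L(k)\ge1$, we get $\ell(x)\le L(k)\rho^{C(\rho-x)/\rho}$. Using (\ref{dV}) again,
$$\int_Q|k||\partial V|\,dA\le\int_0^\rho e^x\ell(x)\,dx+\rho^C\le\frac{e^\rho L(k)}{1-C\rho^{-1}\log\rho}+\rho^C.$$
Substituting this in (\ref{pair}) proves the lemma.
\end{proof}

\section{Lenses on a Cantor set}

This section proves Lemma \ref{cantor}. Limits are taken as $\rho\to\infty$, and constants may depend on $a$ and $T$. We write $\omega(w,I)$ for harmonic measure in $\UH$.

Let $m$ be the odd integer with $\rho^2\le m<\rho^2+2$, and let $N=Tm$. Call $[0,1]$ the cell of generation $0$. Cut each cell $J$ of generation $n<N$ into $m$ equal parts. The open middle part $I_J$ is a \emph{gap} of generation $n$, and the other $m-1$ parts are cells of generation $n+1$. The cells of generation $n$ have length $m^{-n}$ and total length $(1-1/m)^n\ge e^{-2T}$.

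Call a gap of generation $n$ \emph{good} if, for every $j<n$, its distance to each gap of generation $j$ exceeds $\frac12m^{-(j+n)/2}$. If a gap is not good, its whole cell lies within $m^{-(j+n)/2}$ of one of the at most $m^j$ gaps of some generation $j<n$, and outside that gap. Such cells have total length at most
$$2\sum_{j<n}m^{-(n-j)/2}\le4m^{-1/2}.$$
So in each generation the proportion of good gaps is $1-o(1)$, uniformly in $n$.

Let $Z$ consist of the corners of $Q$ and the endpoints of the good gaps. Give each good gap the angle $\theta=\pi\rho/(\rho+a)$, and give every other component of $\partial Q\setminus Z$ the angle $\rho^{-2}$.

\begin{lemma}
For large $\rho$, this is a tame lens system.
\end{lemma}

\begin{proof}
The bounds on the angles are clear, and $|I|\ge m^{-N}\ge\exp(-\rho^3)$. For $I\subset\R$ we have $U_I=\{w:\omega(w,I)>1-\theta_I/\pi\}$. If $I$ is a good gap of generation $n$ and $w\in U_I$, then
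$$\frac a{\rho+a}<\omega(w,I)\le\frac{|I|\im w}{\pi\dist(w,I)^2}.$$
Hence $\dist(w,I)^2\le\frac14m^{-n}\im w$, and so $\im w\le\dist(w,I)\le\frac14m^{-n}$. In particular, these lenses lie within $1/4$ of $[0,1]$. If the lenses on good gaps of generations $j\le n$ meet, the same inequalities show that the gaps are at most $\frac12m^{-(j+n)/2}$ apart. For $j<n$ this contradicts goodness. For $j=n$ it is impossible, because distinct gaps of generation $n$ are at least $(1-1/m)m^{-n}$ apart.

For any other pair of segments on the bottom side, the two angles add up to less than $\pi$. Their lenses are then disjoint, since $\omega(w,I)+\omega(w,I')\le1$. The lenses on the other three sides lie in triangles with base angles $\rho^{-2}$, and meet no other lens.
\end{proof}

Next we define the test function. Let
$$b_n=\sum_{J\text{ of generation }n}\Big(\frac1m\mathbf 1_J-\mathbf 1_{I_J}\Big),\qquad b=\sum_{n<N}b_n.$$
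Thus $b=(n+1)/m-1$ on the gaps of generation $n$, $b=T$ on the cells of generation $N$, and $b=0$ off $[0,1]$. Let $k$ be holomorphic on $\UH$ with $\log|k|=P[b]$, the Poisson integral of $b$. Then $|k|\le e^T\le\rho$. Since $(1-1/m)^ne^{n/m}\to1$ uniformly for $n\le N$,
$$\int_0^1|k|=\sum_{n<N}\frac1m\Big(1-\frac1m\Big)^ne^{(n+1)/m-1}+\Big(1-\frac1m\Big)^Ne^T\longrightarrow\frac Te+1.$$
On the rest of the bottom side, $|k|=1$. Also $\|b\|_1\le\sum_n\frac2m(1-\frac1m)^n\le2$, so $|k|\le e^{2/\pi}<2$ on the other three sides. Hence $2\le L(k)\le T/e+22$ for large $\rho$.

\begin{lemma}\label{onegap}
Uniformly over the good gaps $I$, with $n$ the generation of $I$,
$$|A_I|=(2e^{-a}+o(1))\,\rho\,|I|\,e^{n/m}.$$
\end{lemma}

\begin{proof}
Let $J$ be the cell of $I$, let $c$ be its center, and put $d=\rho|I|$. Consider $w=c+d\xi$, with $\xi$ in a fixed compact subset of $\UH$. Then $\omega(w,I)=O(1/\rho)$ and $\omega(w,\R\setminus J)=O(\rho/m)=O(1/\rho)$. The function $b_0+\dots+b_n$ equals $(n+1)/m$ on $J\setminus I$, and is bounded by $T$ in absolute value. So its Poisson integral at $w$ is $n/m+o(1)$.

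For $j>n$, each term of $b_j$ has mean zero and $L^1$ norm at most $2m^{-j-1}$. The Poisson kernel at $w$ has total variation $2/(\pi\im w)$. Hence
$$\sum_{j>n}|P[b_j](w)|\le\sum_{j>n}\frac{4m^{-j-1}}{\pi\im w}=O\Big(\frac1{\rho m}\Big).$$
Put $k_I(\xi)=\lambda_Ie^{-n/m}k(c+d\xi)$, where $|\lambda_I|=1$ and $k_I(i)>0$. We have shown that $|k_I|\to1$ locally uniformly on $\UH$, uniformly in $I$. Also $|k_I|\le e^T$. By normal families, $k_I\to1$ in the same sense.

With our choice of $\theta$, we have $\phi_I=c+d\,\xi_\rho$, where
$$\xi_\rho(\zeta)=\frac i{2\rho}\cot\frac{\pi(\zeta+a)}{2(\rho+a)}\longrightarrow\frac i{\pi(\zeta+a)}.$$
The limit lies in $\UH$ when $\zeta=iy$. Since $|\sin z|\ge2|z|/\pi$ for $|\re z|\le\pi/2$, we have $|\xi_\rho'(iy)|\le C|a+iy|^{-2}$. Computing $A_I$ on the line $x=0$ and using dominated convergence,
$$\frac{|A_I|}{d\,e^{n/m}}=\Big|\int e^{iy}\,k_I(\xi_\rho(iy))\,\xi_\rho'(iy)\,dy\Big|\longrightarrow\frac1\pi\Big|\int\frac{e^{iy}\,dy}{(a+iy)^2}\Big|=2e^{-a}.\qedhere$$
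\end{proof}

Summing over the good gaps now gives
$$\sum_I|A_I|\ge(2e^{-a}-o(1))\,\rho\sum_{n<N}\frac1m\Big(1-\frac1m\Big)^ne^{n/m}=(2e^{-a}-o(1))\,T\rho.$$
This proves Lemma \ref{cantor}, and with it Theorem \ref{lower}.

\section{Proof of Theorem \ref{dyn}}

The argument is Shishikura's surgery principle \cite{S}. Let $g$ be the composition given by Theorem \ref{upper}, with quasiconstant $K$. Let $D=D(0,r)$, where $e^\rho<r<R$. Then $\overline D$ misses $\overline\Omega$, and $g$ maps the complement of $\Omega(\rho)$ into $\overline{D(0,e^\rho)}\subset D$. Also $g$ is holomorphic off the closure of $\Omega(\rho/2,\rho)$. That set misses $D$ and is mapped into $D$, so no orbit meets it twice.

Define an ellipse field as follows. At points whose orbits never enter $D$, take circles. If $g^n(z)\in D$, pull back circles by $g^n$; the result does not depend on $n$. This field is $g$-invariant almost everywhere and has eccentricity at most $K$. Let $\Phi$ be a $K$-quasiconformal map that straightens it. Then $f=\Phi\circ g\circ\Phi^{-1}$ is a transcendental entire function, and $\Phi\circ F=f\circ\Phi$ on $\Omega(\rho)$.

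The Jordan domain $\Phi(D)$ contains $S(f)$ and $f(\Phi(\overline D))$, so $f$ is of disjoint type. The Julia set of such a function consists of the points whose orbits avoid this domain (see \cite[Section 1]{B1}). A $g$-orbit that avoids $D$ stays in $\Omega(\rho)$, where $g=F$. Conversely, an $F$-orbit that stays in $\Omega$ has all its points of modulus at least $R>e^\rho$. It therefore stays in $\Omega(\rho)$ and is a $g$-orbit avoiding $D$. Thus $\Julia(F)\subset\Omega(\rho)$ and $\Phi(\Julia(F))=\Julia(f)$. The last assertion of the theorem follows by taking $\rho=\log R-1$. \qed

\end{document}
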